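\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,indentfirst}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{defi}{Definition}
\newenvironment{demo}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}
\newcommand{\re}{\mathbb R}
\newcommand{\oH}{\overline H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\Cat}{\mathcal C}

\begin{document}

\title{Volume preserving mean curvature flow of revolution hypersurfaces converging to two tangent spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct an embedded sphere of revolution $M\subset\re^{n+1}$ whose evolution $M_t$ by the volume preserving mean curvature flow becomes singular in infinite time. We show that: a) $M_t$ is smooth and embedded for all $t\ge0$; b) it converges to two tangent round spheres; c) the neck joining them is asymptotic to a catenoid, of radius $e^{-(1+o(1))\sqrt{3t}}$ if $n=2$ and of radius asymptotic to an explicit multiple of $t^{-1/(n-2)}$ if $n\ge3$. Hence: i) a connected embedded solution which exists forever need not converge to a sphere, in contrast with plane curves, and ii) the separation hypothesis in the exponential convergence theorem of Julin, Morini, Oronzio and Spadaro cannot be removed.
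\end{abstract}

{\bf Mathematics Subject Classification (2020)} 53E10, 35B40, 35B44

\section{Introduction and Main Results}

\subsection{Background about the long time behaviour}

Closed hypersurfaces $M_t=X_t(M)\subset\re^{n+1}$ move by the {\it volume preserving mean curvature flow} if
\begin{equation}\label{flow}
\frac{\partial X_t}{\partial t}=(\oH-H)\,N .
\end{equation}
Here $N$ is the outer unit normal, $H$ is the trace of the Weingarten map $L$ (positive on spheres) and $\oH$ is the mean value of $H$ on $M_t$. The enclosed volume is constant and the area $|M_t|$ does not increase.

Convex hypersurfaces \cite{Hu87} and small perturbations of spheres \cite{ES} converge exponentially to a round sphere. Revolution hypersurfaces between two barriers were studied by Athanassenas \cite{Ath} and, in warped products, by Cabezas-Rivas and Miquel \cite{CaMi}; their flow continues as long as they stay off the axis. A closed revolution hypersurface whose necks stay uniformly away from the axis converges to a sphere \cite{AK}. For plane curves, Miura \cite{Mi} proved that {\it every} solution defined for all time becomes asymptotically circular. In higher dimensions, partial information on such solutions is given in \cite{LM}.

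Much of the recent work concerns the weak solutions known as flat flows. In the plane they converge exponentially to a union of discs \cite{JMPS}. In $\re^3$ they approach unions of equal balls \cite{JN1}, and Julin, Morini, Oronzio and Spadaro \cite[Theorem 1.2]{JMOS} proved that the convergence, including that of the area, is exponential {\it provided the balls stay a positive distance apart}. Under the same proviso the flow is eventually smooth \cite{AJJ}. Exponential convergence holds in all dimensions for the time discretization \cite{MPS} and, under natural assumptions, for the diffuse interface model \cite{BMR}. The example quoted in \cite{JMOS,AJJ} for limits with tangent balls is the planar one of \cite{FJM}.

These results leave two questions open when $n\ge2$.
\begin{quote}\it
\begin{itemize}
\item[A] If a connected solution of \eqref{flow} is smooth and embedded for all time, must it converge to a round sphere?
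\item[B] Is the convergence still exponential when the limit contains tangent balls?
\end{itemize}
\end{quote}
We answer both in the negative, in every dimension $n\ge 2$.

\subsection{Suitable hypersurfaces}

Write points of $\re^{n+1}$ as $(x,z)\in\re^n\times\re$ and put $r=|x|$. Let $b$ be the volume of the unit ball of $\re^{n+1}$, so that the unit sphere has area $(n+1)b$, and let $\omega=|\mathbb S^{n-1}|$. A hypersurface of revolution around the $z$ axis has a principal curvature $k_1$ along the meridian and another one, $k_2$, of multiplicity $n-1$. We shall work with the following dumbbells.

\begin{quote}
{\bf Setting $\Db$.} $M$ is a smooth closed hypersurface enclosing volume $2b$, generated by the graph $r=u(z)$ of an even function $u$, positive on $]-d,d[$ and vanishing at $\pm d$. Moreover:
\begin{itemize}
\item[(1)] $u$ has exactly three critical points $0,\pm z_1$, all nondegenerate;
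\item[(2)] $k_2>0$ and $k_1\le k_2$ on $M$;
\item[(3)] $Z:=d-1/k_2(\text{pole})\le 5/4$, the pole being the point $(0,d)$.
\end{itemize}
\end{quote}
We call $a=u(0)$ the {\it radius of the neck} and put $R=u(z_1)=\max u$.

The catenoid with neck of radius one is generated by the nonconstant even solution of $\Cat'^2=\Cat^{2n-2}-1$, $\Cat(0)=1$. It is defined on $]-c_n,c_n[$, where
$$c_n=\int_1^\infty\frac{dx}{\sqrt{x^{2n-2}-1}}\qquad(c_2=\infty).$$
We write $\Cat_\mu(y)=\mu\,\Cat(y/\mu)$. Finally, $M_\infty$ is the union of the two unit spheres centred at $(0,\pm1)$.

\subsection{Statement of the main results}

\begin{teor}\label{MT}
Let $n\ge2$. Arbitrarily close to $M_\infty$ in the Hausdorff distance $d_{\mathcal H}$ there is a hypersurface $M$ in the setting $\Db$ whose evolution $M_t$ under \eqref{flow} has these properties.
\begin{itemize}
\item[a)] $M_t$ is a smooth embedded sphere, in the setting $\Db$, for every $t\in[0,\infty[$.
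\item[b)] As $t\to\infty$, $M_t$ converges to $M_\infty$ and $\max_{M_t}|L|\to\infty$. If $n=2$,
$$d_{\mathcal H}(M_t,M_\infty)=e^{-(1+o(1))\sqrt{3t}},\qquad |M_t|-|M_\infty|=e^{-(2+o(1))\sqrt{3t}} .$$
If $n\ge3$, these quantities lie, for large $t$, between positive multiples of $t^{-1/(n-2)}$ and of $t^{-n/(n-2)}$, respectively.
\item[c)] $u(a(t)y,t)/a(t)\to\Cat(y)$ locally uniformly on $]-c_n,c_n[$, and
$$a(t)=e^{-(1+o(1))\sqrt{3t}}\ \ (n=2),\qquad a(t)=(1+o(1))\Big(\frac{b\,c_n}{(n-2)\,\omega\,t}\Big)^{\frac1{n-2}}\ \ (n\ge3).$$
\end{itemize}
\end{teor}

A flat flow starting at a smooth set agrees with the classical solution while the latter exists \cite{JN2}. So the case $n=2$ gives:

\begin{coro}
There is a volume preserving flat flow in $\re^3$, starting at a smooth connected set, which converges to two tangent balls and whose perimeter does not converge exponentially.
\end{coro}

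The theorem also shows that the principle ``no singularities imply exponential convergence'' (see the introduction of \cite{AJJ}) needs curvature bounds which are uniform in time.

Our starting point is the method of \cite{CaMi}, which develops that of \cite{Ath}. There the global term $\oH$ is bounded by writing $k_1$ as the derivative of an angle and integrating by parts. The graph property is then kept by means of a gradient function weighted with $r$, so that singularities can only appear on the axis. We use the same scheme, with the weighted gradient $u\sqrt{1+u_z^2}=1/k_2$. The main addition is that the angle formula controls $\oH-n$, at every instant, by the gap between the two lobes. This is precise enough to turn Delaunay hypersurfaces into barriers for the neck, although \eqref{flow} has no comparison principle. An exact identity for the area governs the slow approach of the lobes, and a shooting argument removes the instability of the neck.

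Counting intersections and shooting among revolution hypersurfaces go back to \cite{AAG}. The closest constructions that we know are those of Chen and Sun \cite{CS1,CS2}, who obtain by interpolation immortal rotationally symmetric solutions of the {\it unconstrained} flow converging with multiplicity two. The comparison of $k_1$ with $k_2$ comes from \cite{Hu90}. Lemma \ref{ident} is a version of the classical calibration proof of the isoperimetric inequality for bodies of revolution.

Section \ref{geo} contains the estimates for a single dumbbell, and Section \ref{evo} the basic properties of its evolution. In Section \ref{trap} we control the gap, the area and $\oH$ while the neck has the expected size. Section \ref{del} introduces the barriers, which are used in Section \ref{ret} to prove that a neck which has left that size cannot recover it. Part a) of Theorem \ref{MT} is proved in Section \ref{ini}, and parts b) and c) in Section \ref{conv}. Appendix A has the computations on Delaunay hypersurfaces. The letters $C,c$ denote positive constants depending only on $n$, unless stated otherwise.

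\section{More about the geometry of the dumbbells}\label{geo}

Let $M=\partial\Omega$ be in the setting $\Db$, and let $M^+$, $\Omega^+$ be the parts in $\{z\ge0\}$. We parametrize the meridian of $M^+$ by arclength $s$ from the neck to the pole, with $\dot z=\cos\theta$, $\dot r=\sin\theta$, $|\theta|\le\pi/2$. The arc $z\le z_1$ is the {\it inner branch}; we also write it as $z=w(r)$. The arc $z\ge z_1$ is the {\it outer branch}. Integrals with $dA=\omega r^{n-1}ds$ are over $M^+$, and $\|\cdot\|$ is the norm of $L^2(M^+)$. With $\Phi=r^{n-1}\cos\theta$ we have
\begin{equation}\label{basic}
k_1=-\dot\theta,\quad k_2=\frac{\cos\theta}r,\quad \dot k_2=(k_1-k_2)\frac{\sin\theta}r,\quad \dot\Phi=H\,r^{n-1}\sin\theta .
\end{equation}
So on each branch $k_2$ is a non-increasing function of $r$, and $k_2\ge1/R$. We compare $M^+$ with the ball $B$ of radius $R$ centred at $(0,z_1)$ through
$$\theta_0=\arccos\frac rR,\qquad \delta=\theta_0-|\theta|\ge0,\qquad e=|z-z_1|-\sqrt{R^2-r^2}.$$
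Differentiation shows that $e$ is non-increasing in $r$ on each branch, with
\begin{equation}\label{edot}
|\dot e|=\cos\theta-\cot\theta_0\,|\sin\theta|=\frac{\sin\delta}{\sin\theta_0}.
\end{equation}
As $e=0$ at $r=R$, we get $e\ge0$. Put $V=\oH-H$, so that $\int V\,dA=0$, and define
$$E=|M^+|-(n+1)b,\qquad D=\|V\|^2,\qquad \gamma=\frac1b\int_{\Omega^+}z-1,$$
$$q=b\Big(R^n+\frac nR-n-1\Big)+\int(1-\cos\delta)\,dA+a^n .$$
We call $\gamma$ the {\it gap}.

\begin{lema}\label{ident}
$q=E+a^n+\omega\int_0^ar^{n-1}\sin\theta_0\,dr$. In particular $E\le q\le E+Ca^n$. Moreover $(R-1)^2+\|\delta\|^2\le Cq$.
\end{lema}
\begin{demo}
Since $b=\frac\omega n\int r^n\cos\theta\,ds$,
$$|M^+|-\frac{nb}R=\int(1-\cos\theta_0\cos\theta)\,dA=\int(1-\cos\delta)\,dA+\int\sin\theta_0|\sin\theta|\,dA .$$
The last term is $\omega\big(2\int_0^R-\int_0^a\big)r^{n-1}\sin\theta_0\,dr$, and $2\omega\int_0^Rr^{n-1}\sin\theta_0\,dr=bR^n$. The final assertion holds because $R^n+n/R-n-1$ is uniformly convex, with minimum $0$ at $R=1$.
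\end{demo}

We say that $M$ is {\it narrow} if $q\le q_0$, for a sufficiently small $q_0=q_0(n)$. Then $a$ is small and $R$ is close to $1$. From $e\ge0$ and condition (3) we get $z_1\ge\sqrt{R^2-a^2}$ and $z_1+R\le d\le\frac54+R$. Hence the meridian has length at most $6$, and
\begin{equation}\label{outer}
z_1\le\tfrac54,\qquad k_2\le\frac1{d-Z}\le2\ \text{ on the outer branch.}
\end{equation}
For the rest of this section $M$ is narrow. The next formula is that of \cite{Ath,CaMi}.

\begin{lema}\label{angle}
$\displaystyle \oH\,|M^+|=(n-1)\,\omega\int r^{n-2}(\theta\sin\theta+\cos\theta)\,ds$. Therefore $0<\oH\le C$.
\end{lema}
\begin{demo}
Integrate $-\dot\theta\,r^{n-1}$ by parts. There are no boundary terms, since $\theta=0$ at the neck and $r=0$ at the pole. Then use $1\le\theta\sin\theta+\cos\theta\le\pi/2$.
\end{demo}

\begin{lema}\label{eest}
Let $I(\varrho)=\int_\varrho^1r^{1-n}dr$. Then
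\begin{itemize}
\item[(a)] $\|e\|+|z_1-1-\gamma|\le C\sqrt q$;
\item[(b)] $\displaystyle\int_{\{r\ge\varrho\}}\delta\,ds+\sup_{\{r\ge\varrho\}}e\le C\sqrt{q\,I(\varrho)}+Cq\,\varrho^{1-n}$ for $0<\varrho\le\frac12$.
\end{itemize}
\end{lema}
\begin{demo}
As $e\ge0$, $\Omega^+$ contains $B\cap\{z\ge0\}$, and $|B\cap\{z<0\}|\le Ca^{n+2}$. Thus
$$|\Omega^+\setminus B|\le b(1-R^{n+1})+Ca^{n+2}\le C\sqrt q .$$
This gives the bound for $z_1-1-\gamma$. The left side is at least $\omega\int_a^{1/2}e\,r^{n-1}dr$, computed on either branch. By monotonicity, $e\le C\sqrt q$ where $r\ge\frac12$. On that region also $\int\delta\,ds\le C\|\delta\|\le C\sqrt q$.

Now consider the part $r\le\frac12$ of one branch, where $|\dot e|\le C\delta$. Let $e_*$ be the value of $e$ at $r=\frac12$. Since $r$ increases towards that point, the Cauchy--Schwarz inequality gives $(e-e_*)^2r^{n-1}\le C\int\delta^2r^{n-1}ds\le Cq$ at every point. Integration yields (a).

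On the same arc $\theta_0=\delta+|\theta|\ge c$, so $1\le C(|\sin\theta|+\delta)$. If $J$ is the integral of $\delta$ over $\varrho\le r\le\frac12$, then
$$J^2\le Cq\int_{\{\varrho\le r\le1/2\}} r^{1-n}ds\le Cq\big(I(\varrho)+\varrho^{1-n}J\big).$$
This and $e\le e_*+CJ$ prove (b).
\end{demo}

Integrating the last formula of \eqref{basic} over the whole meridian, over the outer branch and over an initial arc of the inner branch, we obtain respectively
\begin{gather}
\int V\langle N,\partial_z\rangle\,dA=-\omega\Big(a^{n-1}-\frac{\oH}na^n\Big),\label{F0}\\
\Big|\oH-\frac nR\Big|\le C\sqrt D,\label{F1}\\
\Big|\Phi-a^{n-1}-\frac{\oH}n(r^n-a^n)\Big|\le C\sqrt D\,r^{n/2}\quad\text{on the inner branch.}\label{F2}
\end{gather}

\begin{prop}\label{loj}
$q\le C\,(D+|\gamma|\,a^{n-1}+a^n)$.
\end{prop}
\begin{demo}
The support function $p=\langle(x,z-z_1),N\rangle$ equals $R\cos\delta+e|\sin\theta|$, so $\|p-R\|\le C\sqrt q$. The divergence theorem on $M^+$ and on $\Omega^+$ gives
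$$n|M^+|=\int Hp\,dA+\omega z_1a^{n-1},\qquad (n+1)b=\int p\,dA+\frac\omega nz_1a^n .$$
As $\int Hp\,dA=\oH\int p\,dA-\int V(p-R)\,dA$, we deduce $|\oH-n|\le C(q+a^{n-1}+\sqrt{Dq})$. With \eqref{F1},
\begin{equation}\label{R1}
(R-1)^2\le C(D+q^2+a^n).
\end{equation}

Next let $G=\Phi-r^n/R=r^{n-1}(\cos\theta-\cos\theta_0)$. By \eqref{basic} and \eqref{edot},
$$\dot G=\Big(H-\frac nR\Big)r^{n-1}\sin\theta,\qquad G\,|\dot e|=r^{n-1}(1-\cos\delta)\,\frac{\sin\theta_0+|\sin\theta|}{\sin\theta_0}.$$
We integrate $G|\dot e|$ by parts on each branch. The only boundary term is at the neck, where $G\le a^{n-1}$ and $e=z_1-\sqrt{R^2-a^2}\le|\gamma|+a+C\sqrt q$. Using \eqref{F1} and Lemma \ref{eest} (a),
$$\int(1-\cos\delta)\,dA\le Ca^{n-1}\big(|\gamma|+a+\sqrt q\,\big)+C\sqrt{Dq}.$$
Insert this and \eqref{R1} in the definition of $q$. The terms containing $q$ are absorbed by Young's inequality and the smallness of $q_0$.
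\end{demo}

\section{Evolving dumbbells}\label{evo}

We use three standard facts on \eqref{flow} for closed immersed hypersurfaces \cite{Hu87,ES}. There is a unique smooth solution on a maximal interval $[0,T[$, and it depends continuously on the initial datum on compact subintervals. If $T<\infty$, then $|L|$ is unbounded. Finally,
\begin{equation}\label{evL}
(\partial_t-\Delta)L=|L|^2L-\oH L^2 .
\end{equation}

We also use Angenent's theorem \cite{An}. Consider a solution of a linear parabolic equation with smooth coefficients on a compact interval, which does not vanish at the ends. Then its number of zeros is finite for $t>0$, does not increase, and drops across any time at which there is a multiple zero.

By uniqueness, the symmetries of the initial hypersurface persist.

\begin{lema}\label{pres}
Let $M_0$ be in the setting $\Db$. Then $M_t$ is generated by a graph $r=u(z,t)$ for all $t<T$, and it is in the setting $\Db$ whenever $u(0,t)<\max u(\cdot,t)$.
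\end{lema}
\begin{demo}
Away from the poles, \eqref{evL} and \eqref{basic} give
\begin{align*}
(\partial_t-\Delta)k_2&=2\,\frac{\dot r}r\,\dot k_2+\big(|L|^2-\oH k_2\big)k_2,\\
(\partial_t-\Delta)(k_2-k_1)&=\Big(|L|^2-\oH(k_1+k_2)-2n\frac{\dot r^2}{r^2}\Big)(k_2-k_1).
\end{align*}
At a pole $k_1=k_2$, and the first equation becomes $\partial_tk_2=(n+2)\ddot k_2+nk_2^3-\oH k_2^2$. So the maximum principle preserves (2). In particular $\dot z>0$ between the poles, and the meridian is a graph.

By (2) and \eqref{basic}, $k_2$ has a local maximum at the pole. Since $d$ has time derivative $\oH-nk_2$, we find $dZ/dt=(n+2)\ddot k_2/k_2^2\le0$. This preserves (3).

The function $\langle N,\partial_z\rangle$ satisfies $(\partial_t-\Delta)\langle N,\partial_z\rangle=|L|^2\langle N,\partial_z\rangle$ and is close to $\pm1$ near the poles. Hence it has at most three zeros on a full meridian. On the open set of times where $u(0,t)<\max u(\cdot,t)$ it has at least three. At those times there are exactly three, and they are simple.
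\end{demo}

The generating function satisfies
\begin{equation}\label{equ}
u_t=\sqrt{1+u_z^2}\,(\oH-H)=\frac{u_{zz}}{1+u_z^2}-\frac{n-1}u+\oH\sqrt{1+u_z^2}.
\end{equation}

\begin{prop}\label{cont}
If $M_t$ is a narrow hypersurface in the setting $\Db$ for all $t<T$ and $\inf a(t)>0$, then $T=\infty$.
\end{prop}
\begin{demo}
As in \cite{EH,CaMi}, we compare $|L|$ with a positive component of the normal. Here the constants also depend on $\inf a$. Take a smooth odd $\phi$ with $\phi=0$ on $[0,\frac54]$, $\phi\ge0$ on $[0,\infty[$ and $\phi=1$ on $[\frac32,\infty[$. Let $\chi=\langle(x,\phi(z)),N\rangle$.

By \eqref{outer}, $\chi\ge r^2k_2\ge r^2/R$ everywhere, and $\chi\ge\frac12$ on the part $r\le\frac14$ of the outer branch. So $2c_0\le\chi\le C$ for some $c_0>0$. The Codazzi equations, $\partial_tN=\nabla H$ and Lemma \ref{angle} give
$$(\partial_t-\Delta)\chi\ge|L|^2\chi-C(1+|L|).$$
By \eqref{evL} and Kato's inequality, $(\partial_t-\Delta)|L|\le|L|^3+C|L|^2$ where $L\neq0$. At a new maximum of $|L|/(\chi-c_0)$ we therefore have
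$$0\le-\frac{c_0}{\chi-c_0}|L|^2+C(1+|L|).$$
Thus $|L|$ is bounded on $[0,T[$.
\end{demo}

\begin{lema}\label{evg}
While $M_t$ is narrow,
$$\frac{dE}{dt}=-D,\qquad \Big|b\,\frac{d\gamma}{dt}+\omega R\Big(a^{n-1}-\frac{\oH}na^n\Big)\Big|\le C\sqrt{Dq}.$$
\end{lema}
\begin{demo}
The first formula is the variation of area. For the second, $b\,d\gamma/dt=\int V(z-z_1)\,dA$ and $|z-z_1-R\langle N,\partial_z\rangle|\le e+R\delta$. Apply \eqref{F0} and Lemmas \ref{ident} and \ref{eest}.
\end{demo}

\section{Bounds for the gap, the area and $\oH$}\label{trap}

To a small $\gamma>0$ we associate $\Lambda=\log(1/\gamma)$ and
$$\alpha=\begin{cases}\gamma/\Lambda&(n=2),\\ \gamma/c_n&(n\ge3),\end{cases}\qquad m=\gamma\,\alpha^{n-1},\qquad \rho=\Lambda^{-2}.$$
The number $\alpha$ is the radius of the catenoidal neck which fits the gap $\gamma$.

From now on $o(1)$ is a quantity which tends to zero with $\gamma$. It may depend on parameters declared fixed, but never on the hypersurface or the time. Observe that
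$$\alpha^n\le Cm,\qquad m=o(\gamma^2),\qquad m=o(\alpha^{n-1}),\qquad \alpha^{n-1}=o(\gamma).$$

By Proposition \ref{loj} there is $C_1=C_1(n)$ such that $q\le C_1(D+m)$ for every narrow $M$ with small $\gamma>0$ and $a\le2\alpha$. We fix $K=K(n)\ge2C_1$, large enough for Lemma \ref{data} below, and afterwards a small $\gamma_0>0$.

\begin{defi}
A hypersurface in the setting $\Db$ is {\bf trapped} if
$$0<\gamma\le2\gamma_0,\qquad E\le Km,\qquad \tfrac12\le a/\alpha\le2 .$$
\end{defi}
In that case $|E|+q\le Cm$ by Lemma \ref{ident}. In particular the hypersurface is narrow.

\begin{lema}\label{Hn}
On a trapped hypersurface $|z_1-1-\gamma|+|R-1|=o(\gamma)$, $\sup e\le C\gamma$ and
\begin{gather}
|\oH-n|\le C\gamma,\label{oHn}\\
w(r)=1-\sqrt{1-r^2}+(1+o(1))\gamma\qquad\text{for }\rho/2\le r\le3\rho.\label{wout}
\end{gather}
\end{lema}
\begin{demo}
The first assertion follows from $\sqrt q=o(\gamma)$. For $\varrho=\alpha/2$, the right side of Lemma \ref{eest} (b) is at most $C\gamma$. The set $\{r<\alpha/2\}$ lies in the outer branch, and has length at most $C\alpha$ by \eqref{outer}. Hence $\int\delta\,ds+\sup e\le C\gamma$.

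By \eqref{edot}, the integrand in Lemma \ref{angle} splits as
$$\theta\sin\theta+\cos\theta=(\theta_0+\cot\theta_0)|\sin\theta|-\delta|\sin\theta|+|\dot e| .$$
The last two terms contribute $O(\gamma)$. The first gives the total mean curvature $n(n+1)bR^{n-1}$ of $\partial B$, up to $O(a^{n-1})$. This proves \eqref{oHn}.

For $\varrho=\rho/2$, the right side of Lemma \ref{eest} (b) is $o(\gamma)$. (When $n=2$, note that $qI(\varrho)\le C\gamma^2\Lambda^{-1}\log\Lambda$.) Since $w=z_1-\sqrt{R^2-r^2}-e$, we get \eqref{wout}.
\end{demo}

Let $M_0$ be trapped, with $\gamma(0)\le\frac32\gamma_0$. Its {\it exit time} $T_*$ is the supremum of the times up to which the solution exists and is trapped. By Lemma \ref{evg} and $\sqrt{Dq}\le D+Cm$, there is $C_2=C_2(n)$ such that the functions $\Gamma_\pm=\gamma\pm C_2E=(1+o(1))\gamma$ satisfy, on $[0,T_*[$,
\begin{equation}\label{Gam}
\frac{d\Gamma_+}{dt}\le-(1+o(1))\frac\omega b\,a^{n-1},\qquad \frac{d\Gamma_-}{dt}\ge-(1+o(1))\frac\omega b\,a^{n-1}.
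\end{equation}

\begin{prop}\label{exit}
\begin{itemize}
\item[(a)] On any interval of length at most $2$ in $[0,T_*[$, $\gamma$ changes by a factor $1+o(1)$.
\item[(b)] Every interval of length $1$ on which the solution is trapped contains a time with $D\le Cm$. We call such a time {\bf quiet}.
\item[(c)] If $T_*<\infty$, the solution continues past $T_*$, in the setting $\Db$ and with $\gamma>0$. The ratio $a/\alpha$ equals $\frac12$ or $2$ at $T_*$, and takes values outside $[\frac12,2]$ at times arbitrarily close to $T_*$.
\item[(d)] If $T_*=\infty$, then $\gamma(t)\to0$.
\end{itemize}
\end{prop}
\begin{demo}
By \eqref{Gam}, $\Gamma_+$ decreases and $\frac d{dt}\log\Gamma_-\ge-o(1)$. This proves (a), and shows that $ce^{-t}\gamma(0)\le\gamma(t)\le\frac74\gamma_0$. Part (d) follows from the first inequality in \eqref{Gam}, and (b) from $dE/dt=-D$, $|E|\le Cm$ and (a).

Let $T_*<\infty$. The lower bound for $\gamma$ bounds $a$ from below, so the solution continues by Proposition \ref{cont}. By Lemma \ref{pres} it stays in the setting $\Db$ for a while. It only remains to see that the inequality $E\le Km$ cannot be the one that fails. If $E=Km$ at a trapped time, then $2C_1m\le E\le C_1(D+m)$, so $D\ge m$. By Lemma \ref{evg},
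$$\Big|\frac{dm}{dt}\Big|\le C\,\frac m\gamma\big(\alpha^{n-1}+\sqrt{Dm}\big)=o(1)\,D .$$
Hence $\frac d{dt}(E-Km)<0$ at that time.
\end{demo}

\section{Comparison with Delaunay necks}\label{del}

For small $\lambda>0$ and $\beta\in[\frac12,2]$, let $r=U_{\lambda,\beta}(z)$ generate the revolution hypersurface with $H=n\beta$, $U(0)=\lambda$ and $U'(0)=0$. By \eqref{basic}, on it $r^{n-1}\cos\theta$ equals
$$\Phi_{\lambda,\beta}(r)=\lambda^{n-1}+\beta(r^n-\lambda^n),$$
which is increasing in $\lambda$. We denote by $z=W_{\lambda,\beta}(r)$ the inverse of $U_{\lambda,\beta}$ for $z\ge0$. It is defined at least for $\lambda\le r\le r_0:=1/(4n)$. Given a small $\gamma$, put
$$\beta^\pm=1\pm\gamma\Lambda,\qquad \eta=\alpha/\Lambda,\qquad \ell=\rho^2/2 .$$
We write $U^\pm_\lambda$, $W^\pm_\lambda$, $\Phi^\pm_\lambda$ when $\beta=\beta^\pm$. The following lemma is proved in Appendix A.

\begin{lema}\label{Del}
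Let $\mu\in[\frac18,8]$, $\lambda=(\mu+o(1))\alpha$ and $\beta\in[\beta^-,\beta^+]$. Then:
\begin{itemize}
\item[(a)] $U_{\lambda,\beta}(\alpha y)/\alpha\to\Cat_\mu(y)$ smoothly on compact subsets of $]-\mu c_n,\mu c_n[$, and $W_{\lambda,\beta}(r)\le C\sqrt{r(r-\lambda)}$.
\item[(b)] $0\le W^+_\lambda-W^-_\lambda<\eta$ on $[\lambda,3\rho]$.
\item[(c)] $W_{\lambda,\beta}(r)=1-\sqrt{1-r^2}+(\mu+o(1))\gamma$ on $[\rho/2,3\rho]$, uniformly in $\mu$.
\item[(d)] Fix $\mu<\mu'\le8$ and $y_1\in\,]0,\mu c_n[$ with $\Cat_{\mu'}(y_1)<\Cat_\mu(y_1)$. If $\lambda'=(\mu'+o(1))\alpha$ and $\beta'\in[\beta^-,\beta^+]$, then for small $\gamma$
$$U_{\lambda',\beta'}(z+\eta)<U_{\lambda,\beta}(z-\eta)\quad\text{on }[y_1\alpha,\ell].$$
\end{itemize}
\end{lema}

\begin{defi}
A trapped hypersurface is {\bf $\eps$-regular} if $\ \Phi^-_{(1-\eps)\alpha}(r)<\Phi<\Phi^+_{(1+\eps)\alpha}(r)$ on the part $r\le2\rho$ of the inner branch.
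\end{defi}
At the neck, these inequalities say that $|a/\alpha-1|<\eps$.

\begin{lema}\label{quiet}
At a quiet time $a=(1+o(1))\alpha$. Moreover, for each fixed $\eps\in\,]0,\frac1{10}]$ the hypersurface is $\eps$-regular if $\gamma$ is small enough.
\end{lema}
\begin{demo}
We have $\sqrt m\,r^{n/2}\le\Lambda^{-1/2}\alpha^{n-1}+\Lambda^{1/2}\gamma r^n$. So \eqref{F2} and \eqref{oHn} give
\begin{equation}\label{Phi}
\Phi=(1+o(1))\,a^{n-1}+\big(1+o(\gamma\Lambda)\big)\,r^n
\end{equation}
on the inner branch. It is therefore enough to prove that $a/\alpha\to1$.

Fix $\eps$ and let $\lambda_\pm=(1\pm\eps)a$. By \eqref{Phi}, $\Phi^-_{\lambda_-}<\Phi<\Phi^+_{\lambda_+}$. As $w'=\cot\theta$, integration and Lemma \ref{Del} (a) yield
\begin{equation}\label{sand}
W^-_{\lambda_-}(\rho)-C\sqrt\eps\,\alpha\le w(\rho)\le w(\lambda_+)+W^+_{\lambda_+}(\rho).
\end{equation}
To bound $w(\lambda_+)$, consider the arc $r\le\lambda_+$ of the inner branch. Its length is at most $w(\lambda_+)+a\le C\gamma$. Thus on it
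$$\int|H|\,ds\le C\gamma+C\sqrt{Da^{1-n}\gamma}\le C\gamma .$$
The lower bound for $\Phi$ gives $\theta\le C\sqrt\eps$ on this arc. Integrating $\dot\theta=(n-1)\dot z/r-H$, we find $w(\lambda_+)\le(C\sqrt\eps+o(1))\,a$.

Now \eqref{sand}, \eqref{wout} and Lemma \ref{Del} (c) give $|a/\alpha-1|\le C\sqrt\eps+o(1)$, and $\eps$ is arbitrary.
\end{demo}

We call {\it window} an interval $[t_0,t_2]$, with $t_2\le t_0+2$, on which the solution is trapped. On a window we freeze $\gamma=\gamma(t_0)$ and all the quantities derived from it. By Proposition \ref{exit} (a), the estimates \eqref{oHn} and \eqref{wout} hold throughout the window with the frozen values. They have two consequences.

First, $n\beta^-<\oH<n\beta^+$. By \eqref{equ}, for any translates of $U^\pm_\lambda$,
\begin{equation}\label{touch}
\begin{aligned}
u_t>0&\ \text{ where } u-U^-_\lambda\text{ has a local minimum equal to }0,\\
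u_t<0&\ \text{ where } u-U^+_\lambda\text{ has a local maximum equal to }0.
\end{aligned}
\end{equation}
So these translates are strict lower and upper barriers, respectively.

Second, $u(\ell,t)=(1+o(1))\rho$, and comparison with Lemma \ref{Del} (c) gives, for fixed $\mu\ne1$,
\begin{equation}\label{bdry}
u(\ell,t)<U^\pm_{\mu\alpha}(\ell-\eta)\ \text{ if }\mu<1,\qquad u(\ell,t)>U^\pm_{\mu\alpha}(\ell+\eta)\ \text{ if }\mu>1 .
\end{equation}

We need one more barrier, at the scale of the neck. Given $t_1$ in a window, set $v(y,\tau)=u(\alpha y,t_1+\alpha^2\tau)/\alpha$.

\begin{lema}\label{dent}
Fix $\mu>0$ and $0<y_2<\mu c_n$. Fix also a smooth positive even function $f\le\Cat_\mu$ on $[-y_2,y_2]$, equal to $\Cat_\mu$ near the ends but not everywhere. Then there are $\tau_0>0$ and a smooth function $\bar v$ on $[-y_2,y_2]\times[0,\tau_0]$, independent of $\gamma$, such that:
\begin{itemize}
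\item[(a)] $\bar v\le\Cat_\mu$, with strict inequality for $|y|<y_2$, $\tau>0$;
\item[(b)] if $\tau_1\le\tau_0$, $v(\cdot,0)\le f+o(1)$ and $v(\pm y_2,\tau)\le\Cat_\mu(y_2)+o(1)$ for $0\le\tau\le\tau_1$, then $v\le\bar v+o(1)$ for $0\le\tau\le\tau_1$.
\end{itemize}
The same is true if all the inequalities among $f$, $\Cat_\mu$, $\bar v$ and $v$ are reversed.
\end{lema}
\begin{demo}
Let $\bar v$ be the short time solution of $\bar v_\tau=\bar v_{yy}/(1+\bar v_y^2)-(n-1)/\bar v$ with initial value $f$ and boundary value $\Cat_\mu(y_2)$. Since $\Cat_\mu$ is a stationary solution, (a) is the strong maximum principle.

The function $v$ solves the same equation with the extra term $\alpha\oH\sqrt{1+v_y^2}$, and $\alpha\oH=o(1)$. Take $A$ large, depending on $\min\bar v$. For each small fixed $\varsigma>0$, the functions $\bar v\pm\varsigma e^{A\tau}$ are a strict supersolution and a strict subsolution of the equation for $v$, once $\gamma$ is small. This gives (b) and the reversed statement.
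\end{demo}

\section{A neck which leaves its size does not return}\label{ret}

If $\oH$ were constant, the next result would follow by counting intersections with a stationary Delaunay neck. Since $\oH$ varies, we replace the count by a maximum principle for pairs of points. This loses a shift $\eta$, which is then recovered with Lemma \ref{dent}.

\begin{prop}\label{noret}
Fix $\eps\in\,]0,\frac1{10}]$. Let $[t_0,t_2]$ be a window with $M_{t_0}$ $\eps$-regular and $\gamma$ small enough, depending on $n$ and $\eps$. Let $t_1\in[t_0,t_2]$.
\begin{itemize}
\item[(a)] If $a(t_1)\le(1-3\eps)\alpha$, then $a\le(1-\eps)\alpha$ on $[t_1,t_2]$.
\item[(b)] If $a(t_1)\ge(1+3\eps)\alpha$, then $a\ge(1+\eps)\alpha$ on $[t_1,t_2]$.
\end{itemize}
\end{prop}

\begin{demo}
{\it Proof of (a).} Put $\mu_1=1-3\eps$, $\mu_2=1-2\eps$, $\mu_3=1-\eps$.

{\it Step 1.} We show that, for $\lambda=\mu_i\alpha$ and any $t$ in the window,
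\begin{equation}\label{S1}
a(t)\le\lambda\quad\Longrightarrow\quad u(z,t)<U^+_\lambda(z+\eta)\ \text{ on }[0,\ell].
\end{equation}
Let $P(z)=U^-_\lambda(z)$ and $S(z)=U^+_\lambda(z+\eta)$. By Lemma \ref{Del} (b), $P<S$ on $[0,\ell]$. It suffices to prove that at no time is there a pair $0\le z'\le z''\le\ell$ with
\begin{equation}\label{pair}
u(z',t)\le P(z'),\qquad u(z'',t)\ge S(z'').
\end{equation}
Indeed, \eqref{S1} is the case $z'=0$.

At $t_0$, $\eps$-regularity shows that $u-P$ is positive at $0$ and has negative derivative at each of its zeros. Thus $u(z')\le P(z')$ implies $u\le P<S$ on $[z',\ell]$, and there is no pair.

Suppose that there is a first time $t^*>t_0$ with a pair. Replace $z'$ by a point where $P-u$ is largest on $[0,z'']$. As $P-u<0$ at $z''$, we have $z'<z''$. Since $P-u$ is even, $z'$ is a local maximum even when $z'=0$. Next replace $z''$ by a point where $u-S$ is largest on $[z',\ell]$. This function is negative at $z'$ and, by \eqref{bdry}, at $\ell$. So $z''$ is an interior local maximum.

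Now each inequality in \eqref{pair} is either strict, or an equality to which \eqref{touch} applies. In both cases it holds at slightly earlier times. This contradicts the choice of $t^*$.

{\it Step 2.} Choose $0<y_1<y_2<\mu_2c_n$ such that $\Cat_{\mu_3}<\Cat_{\mu_2}$ on $[y_1,y_2]$; this holds for all $y$ sufficiently near $\mu_2c_n$. As $\Cat_{\mu_1}<\Cat_{\mu_2}$ near $0$, there is $f$ as in Lemma \ref{dent}, for $\mu=\mu_2$, which differs from $\Cat_{\mu_2}$ only near $0$ and satisfies $f\ge\Cat_{\mu_1}$ there. By \eqref{S1} for $\mu_1$ and $\mu_2$, and Lemma \ref{Del} (a), we have $v(\cdot,0)\le f+o(1)$.

As long as $a\le\mu_3\alpha$, \eqref{S1} for $\mu_3$ provides the boundary condition in Lemma \ref{dent} (b). That lemma then gives $a\le(\mu_2+o(1))\alpha$. By continuity, $a\le\mu_3\alpha$ and $v\le\bar v+o(1)$ up to the time $t_3=\min\{t_2,t_1+\tau_0\alpha^2\}$.

If $t_3=t_2$ we are done. Otherwise we claim that $u(\cdot,t_3)<U^+_{\mu_2\alpha}$ on $[0,\ell]$. On $[0,y_1\alpha]$ this follows from the strict inequality in Lemma \ref{dent} (a). On $[y_1\alpha,\ell]$ it follows from \eqref{S1} for $\mu_3$ and Lemma \ref{Del} (d). By \eqref{touch} and \eqref{bdry}, the inequality persists on $[-\ell,\ell]$ until $t_2$. Hence $a<\mu_2\alpha$ on $[t_3,t_2]$.

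\medskip
{\it Proof of (b).} Now $\mu_1=1+3\eps$, $\mu_2=1+2\eps$, $\mu_3=1+\eps$. The analogue of \eqref{S1} is
\begin{equation}\label{S2}
a(t)\ge\lambda\quad\Longrightarrow\quad u(z,t)>U^-_\lambda(z-\eta)\ \text{ on }[\eta,\ell].
\end{equation}
Put $P(z)=U^+_\lambda(z)$ and $S(z)=U^-_\lambda(z-\eta)$, so that $S<P$ on $[\eta,\ell]$. We exclude pairs $0\le z'\le z''\le\ell$ with $z''\ge\eta$, $u(z')\ge P(z')$ and $u(z'')\le S(z'')$.

There is none at $t_0$, where $u-P$ is negative at $0$ and has positive derivative at its zeros. At a first time with a pair, take $z'$ maximizing $u-P$ on $[0,z'']$, and then $z''$ maximizing $S-u$ on $[\max\{z',\eta\},\ell]$. The only new point is that $S-u<0$ at the left end when $z'<\eta$. This holds because $u$ is increasing: $u(\eta)>u(z')\ge\lambda=S(\eta)$. So \eqref{touch} gives a contradiction as before, and \eqref{S2} follows. On $[0,\eta]$ we simply have $u\ge a(t)\ge\lambda$.

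In Step 2 choose $y_1<y_2<\mu_3c_n$ with $\Cat_{\mu_3}>\Cat_{\mu_2}$ on $[y_1,y_2]$. Take $f\ge\Cat_{\mu_2}$, different from it only near $0$, and with $f\le\Cat_{\mu_1}$ there. The reversed form of Lemma \ref{dent} and \eqref{S2} give $a\ge\mu_3\alpha$ up to $t_3$. If $t_3<t_2$, together with Lemma \ref{Del} (d) they give $u(\cdot,t_3)>U^-_{\mu_2\alpha}$ on $[0,\ell]$. This persists until $t_2$ by \eqref{touch} and \eqref{bdry}.
\end{demo}

\section{Initial conditions giving long time existence}\label{ini}

The function $\partial_\mu\Cat_\mu(y)|_{\mu=1}=\Cat(y)-y\,\Cat'(y)$ tends to $-\infty$ as $y\to c_n$. Fix $y_1$ where it is negative. Fix also a smooth even $\psi\ge0$, compactly supported in $]-c_n,c_n[$ and positive on $[-y_1,y_1]$.

Since $\Cat''>0$, there is $\sigma_0>0$ such that, for $|\sigma|\le\sigma_0$, the function $\Cat+\sigma\psi$ is positive, has positive second derivative, and its graph satisfies
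\begin{equation}\label{s0}
0.95^{\,n-1}<r^{n-1}\cos\theta<1.05^{\,n-1}.
\end{equation}
These choices depend only on $n$.

\begin{lema}\label{data}
If $K=K(n)$ is large and $\gamma_0$ is small, there is a continuous family $M^\sigma$, $|\sigma|\le\sigma_0$, of trapped $\frac1{10}$-regular hypersurfaces with $\gamma=(1+o(1))\gamma_0$. Moreover, there are $\mu_-<1<\mu_+$, depending only on $n$, such that on $[0,\ell]$
$$u<U^+_{\mu_-\alpha}\ \text{ for }\sigma=-\sigma_0,\qquad u>U^-_{\mu_+\alpha}\ \text{ for }\sigma=\sigma_0 .$$
\end{lema}
\begin{demo}
Let $\lambda=\alpha(\gamma_0)$ and $F=\lambda^{n-1}-\lambda^n$. Take a smooth non-increasing $\varphi$, equal to $1$ on $[0,r_0]$ and to $0$ on $[\frac12,1]$. Define an inner branch, starting at $(z,r)=(0,\lambda)$, by
$$\cos\theta=r+F\varphi(r)\,r^{1-n},\qquad\lambda\le r\le1 .$$
It agrees with $U_{\lambda,1}$ for $r\le r_0$. It ends in an arc of a unit circle centred on the axis, which we continue up to the pole. Since $k_2=1+F\varphi\,r^{-n}$ is non-increasing, $k_1\le k_2$.

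For $2\lambda\le r\le\frac12$ we have $\cos\theta\le\frac34$, and hence $\delta\le CFr^{1-n}$ and $e\le CF\,I(r)$. For $r\ge\frac12$, and on the outer branch, $\delta=e=0$. With Lemma \ref{Del} (c) this gives $Z=z_1=1+(1+o(1))\gamma_0$. It also shows that the half volume is $b+O(\lambda^{n-1})$.

Now add $\sigma\lambda\psi(z/\lambda)$ to the generating function. By Lemma \ref{Del} (a), the result has positive second derivative on an interval around $0$ containing the support of the perturbation. So (1)--(3) hold. Finally dilate by the factor $\kappa=1+O(\lambda^{n-1})$ which makes the volume equal to $2b$. This is $M^\sigma$.

We have $(R-1)^2\le C\lambda^{2n-2}$ and $\|\delta\|^2\le C\lambda^n+CF^2I(\lambda)$. Hence $E\le q\le C\,m(\gamma_0)$, with $C$ independent of $K$. By Lemma \ref{eest} (a), $\gamma=(1+o(1))\gamma_0$. Also $a/\alpha=1+\sigma\psi(0)+o(1)$, and $|\sigma\psi(0)|<0.05$ by \eqref{s0}. So $M^\sigma$ is trapped if $K$ is large.

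The inequalities defining $\frac1{10}$-regularity follow from \eqref{s0} on the support of the perturbation. Elsewhere they hold because $\Phi=\Phi_{\kappa\lambda,1/\kappa}$, with $\kappa\lambda=(1+o(1))\alpha$ and $\beta^-<1/\kappa<\beta^+$.

If $\mu_-<1$ is close to $1$, then $\Cat-\sigma_0\psi<\Cat_{\mu_-}$ on $[0,y_1]$ and $\Cat(y_1)<\Cat_{\mu_-}(y_1)$. For $\sigma=-\sigma_0$, the first fact and Lemma \ref{Del} (a) give $u<U^+_{\mu_-\alpha}$ on $[0,y_1\alpha]$. The second fact, $u\le U_{\kappa\lambda,1/\kappa}$ and Lemma \ref{Del} (d) give it on $[y_1\alpha,\ell]$.

For $\sigma=\sigma_0$ argue in the same way, with $\mu_+>1$ such that $\Cat+\sigma_0\psi>\Cat_{\mu_+}$ on $[0,y_1]$ and $\Cat(y_1)>\Cat_{\mu_+}(y_1)$.
\end{demo}

\begin{teor}\label{shoot}
If $\gamma_0$ is small, there is $\sigma$ such that the solution starting at $M^\sigma$ exists and is trapped for all $t\ge0$.
\end{teor}
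\begin{demo}
Let $\Sigma_-$ and $\Sigma_+$ be the sets of $\sigma$ for which $T_*<\infty$ and the ratio $a/\alpha$ at $T_*$ is $\frac12$ and $2$, respectively. They are disjoint. By Proposition \ref{exit} (c) and the connectedness of $[-\sigma_0,\sigma_0]$, it is enough to show that they are nonempty and open.

For $\sigma=-\sigma_0$, Lemma \ref{data}, \eqref{touch} and \eqref{bdry} give $a(t)<\mu_-\alpha(\gamma(0))$ for $t\le\min\{1,T_*\}$. By Lemma \ref{quiet} this interval has no quiet time. So $T_*<1$ and $-\sigma_0\in\Sigma_-$. Likewise $\sigma_0\in\Sigma_+$.

Suppose that, for some $\sigma$, the ratio equals $2$ at a time $t_1\le T_*$. There is a $\frac1{10}$-regular time $t_0\in[t_1-1,t_1]$: the initial time if $t_1\le1$, and a quiet time otherwise. By Proposition \ref{noret} (b), the ratio is at least $1.1-o(1)$ on $[t_1,\min\{t_1+1,T_*\}]$. That interval has no quiet time, so $T_*<t_1+1$ and $\sigma\in\Sigma_+$.

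Now let $\sigma\in\Sigma_-$. By the last paragraph, the ratio is less than $2$ on $[0,T_*]$. By Proposition \ref{exit} (c), there is $t'>T_*$ such that it is less than $2$ on $[0,t']$ and less than $\frac12$ at $t'$. By continuous dependence the same holds for nearby parameters, which therefore belong to $\Sigma_-$. So $\Sigma_-$ is open. The proof for $\Sigma_+$ is the same, with Proposition \ref{noret} (a).
\end{demo}

This proves part a) of Theorem \ref{MT}.

\section{Convergence and shape of the neck}\label{conv}

Let $M_t$ be the solution given by Theorem \ref{shoot}. By Proposition \ref{exit} (d), $\gamma(t)\to0$. So every $o(1)$ now tends to zero as $t\to\infty$.

\medskip
{\it Size of the neck.} Fix $\eps$. For large $t_1$ there are quiet times in $[t_1-1,t_1]$ and in $[t_1,t_1+1]$. By Lemma \ref{quiet}, the first is $\eps$-regular, and at the second $a=(1+o(1))\alpha$. Proposition \ref{noret} then forces $|a(t_1)/\alpha-1|\le3\eps+o(1)$. Hence
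\begin{equation}\label{aal}
a(t)=(1+o(1))\,\alpha(\gamma(t)).
\end{equation}

Insert this in \eqref{Gam}. If $n\ge3$, put $A_n=(n-2)\omega/(b\,c_n^{n-1})$. We get
$$\frac d{dt}\Gamma_+^{2-n}\ge A_n-o(1),\qquad \frac d{dt}\Gamma_-^{2-n}\le A_n+o(1).$$
If $n=2$, then $\omega/b=\frac32$, and we get
$$\frac d{dt}\log^2\Gamma_+\ge3-o(1),\qquad \frac d{dt}\log^2\Gamma_-\le3+o(1).$$
Since $\Gamma_\pm=(1+o(1))\gamma$, integration gives
\begin{equation}\label{rate}
\gamma^{2-n}=(1+o(1))A_nt\quad(n\ge3),\qquad \log^2\gamma=(3+o(1))\,t\quad(n=2).
\end{equation}
With \eqref{aal}, these are the formulae for $a(t)$ in part c). In particular $\max|L|\ge1/a\to\infty$.

\medskip
{\it Distance and area.} By Lemma \ref{Hn}, $M_t^+$ is within Hausdorff distance $C\gamma$ of $\partial B$, and $\partial B$ is within $C\gamma$ of the unit sphere centred at $(0,1)$. On the other hand, $d\ge z_1+R=2+(1+o(1))\gamma$. So
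$$c\gamma\le d_{\mathcal H}(M_t,M_\infty)\le C\gamma .$$
This holds for all $t\ge0$, so $M_0$ is as close to $M_\infty$ as we wish.

We have $|M_t|-|M_\infty|=2E$ and $E\to0$. By \eqref{F0}, $D\ge c\,a^{2n-2}$. Therefore
$$c\int_t^\infty a^{2n-2}\le\int_t^\infty D=E(t)\le Km .$$
Together with \eqref{aal} and \eqref{rate}, these inequalities give part b).

\medskip
{\it The catenoid.} Fix $\eps$. For large $t_1$, consider the window $[t_0,t_0+2]$, where $t_0\in[t_1-1,t_1]$ is quiet. Put $\lambda=(1-\eps)\alpha$. By $\eps$-regularity and Lemma \ref{Del} (a) and (b), at $t_0$
$$w(r)\ge W^-_\lambda(r)-W^-_\lambda(a)>W^+_\lambda(r)-A\sqrt\eps\,\alpha\qquad(a\le r\le2\rho),$$
for some $A=A(n)$. That is, $u<U^+_\lambda(z+A\sqrt\eps\,\alpha)$ on $[0,\ell]$ at $t_0$.

Enlarging $A$, this inequality holds at $z=0$ throughout the window, by \eqref{aal} and Lemma \ref{Del} (a). It holds at $z=\ell$ by \eqref{bdry}. So by \eqref{touch} it holds on $[0,\ell]$ throughout the window. As $\eps$ is arbitrary, the rescaled function $v$ of Section \ref{del} satisfies
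\begin{equation}\label{upper}
v(y,\tau)\le\Cat(y)+o(1),
\end{equation}
locally uniformly for $|y|<c_n$ and $\tau\ge0$.

Suppose that $v(y_0,0)\le\Cat(y_0)-\varsigma$ along a sequence $t_1\to\infty$, for some fixed $y_0\in\,]0,c_n[$ and $\varsigma>0$. Since $v$ increases with $|y|$, we have $v(\cdot,0)\le\Cat-\varsigma/2$ on a fixed interval to the left of $y_0$, and on its mirror image. By \eqref{upper}, Lemma \ref{dent} applies with $\mu=1$, any $y_2\in\,]y_0,c_n[$, and a function $f$ which differs from $\Cat$ only on those intervals. It gives
$$a(t_1+\tau_0\alpha^2)\le(\bar v(0,\tau_0)+o(1))\,\alpha,\qquad \bar v(0,\tau_0)<1,$$
which contradicts \eqref{aal}.

Thus $v(\cdot,0)\to\Cat$ pointwise, and locally uniformly by monotonicity. In view of \eqref{aal}, this finishes the proof of Theorem \ref{MT}. \hfill$\square$

\appendix
\section{Appendix - Proof of Lemma \ref{Del}}

Let $h(r)=r^{1-n}\Phi_{\lambda,\beta}(r)$ and $g(x)=x/\sqrt{1-x^2}$, so that $W_{\lambda,\beta}(r)=\int_\lambda^rg(h)$. We have $1-(\lambda/r)^{n-1}\ge(r-\lambda)/r$ and $r^{1-n}(r^n-\lambda^n)\le n(r-\lambda)$. Hence
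\begin{equation}\label{A1}
1-h(r)\ge\frac{r-\lambda}{r}\,(1-n\beta r)\ge\frac{r-\lambda}{2r}\qquad(\lambda\le r\le r_0).
\end{equation}

(a) The bound for $W_{\lambda,\beta}$ follows from \eqref{A1}. The rescaled function $U_{\lambda,\beta}(\alpha y)/\alpha$ generates a hypersurface of constant mean curvature $n\beta\alpha\to0$. So the convergence is the continuous dependence for an ordinary differential equation.

(b) We have $0\le\partial_\beta h\le n(r-\lambda)$ and $g'(h)=(1-h^2)^{-3/2}$. By \eqref{A1}, for $r\le3\rho$,
$$0\le\partial_\beta W_{\lambda,\beta}(r)\le C\int_\lambda^{3\rho}\frac{x^{3/2}}{\sqrt{x-\lambda}}\,dx\le C\rho^2 .$$
Thus $W^+_\lambda-W^-_\lambda\le C\gamma\Lambda^{-3}$, while $\eta\ge c\gamma\Lambda^{-2}$.

(c) By (b) we may take $\beta=1$. Then $h(x)=x+Fx^{1-n}$ with $F=\lambda^{n-1}-\lambda^n$, and
$$W_{\lambda,1}(r)-\big(1-\sqrt{1-r^2}\big)=\int_\lambda^r\big(g(h(x))-g(x)\big)\,dx+O(\lambda^2).$$
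Fix $A\ge 2$. By \eqref{A1} and dominated convergence, the integral over $[\lambda,A\lambda]$ is
$$\lambda\Big(\int_1^A\frac{dx}{\sqrt{x^{2n-2}-1}}+o(1)\Big).$$
On $[A\lambda,r]$ the integrand is $Fx^{1-n}\big(1+O(A^{-2})+O(\rho^2)\big)$. Let $\gamma\to0$ and then $A\to\infty$. For $n\ge3$ the total is $(c_n+o(1))\lambda$. For $n=2$ it is $(1+o(1))\lambda\log(r/\lambda)$, and $\log(r/\lambda)=(1+o(1))\Lambda$. In both cases we obtain $(\mu+o(1))\gamma$.

(d) Put $r_1=U_{\lambda,\beta}(y_1\alpha-\eta)$. By (a) and the hypothesis, $r_1>\lambda'$ and $W_{\lambda',\beta}(r_1)-W_{\lambda,\beta}(r_1)\ge c'\alpha$, with $c'>0$ independent of $\gamma$. The difference $W_{\lambda',\beta}-W_{\lambda,\beta}$ increases with $r$, because $\Phi_{\lambda',\beta}>\Phi_{\lambda,\beta}$.

Let $z\in[y_1\alpha,\ell]$ and $r=U_{\lambda,\beta}(z-\eta)$, so that $r_1\le r\le2\rho$. Using (b) and $\eta=o(\alpha)$,
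$$W_{\lambda',\beta'}(r)\ge W_{\lambda,\beta}(r)+c'\alpha-\eta=z+c'\alpha-2\eta>z+\eta .$$
This is the required inequality. \hfill$\square$

\end{document}
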